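\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cF}{\mathcal F}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\HR}{\textnormal{\textsc{Harmonic Ranking}}}

\title{Harmonic Ranking with High Probability\\ and against Informed Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
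\maketitle

\begin{abstract}
Peng and Tang showed that \HR{} is $0.698$-competitive for edge-weighted
oblivious bipartite matching. Their guarantee is in expectation, and it
requires the graph to be independent of the algorithm's randomness. We
strengthen it in both respects. Let $N=\OPT^2/\sum_{e\in M^\star}w_e^2$ be the
effective size of an optimal matching $M^\star$. We prove that the algorithm
collects $(0.698-\varepsilon)\OPT$ except with probability
$e^{-\varepsilon^2N/208}$, regardless of the number of vertices and the range of
the weights. The ratio $0.698-o(1)$ also holds in expectation against an
adversary who learns $o(N)$ bits about the ranks before choosing the graph. Both
statements have the optimal order in $N$ among all algorithms, including
adaptive ones.

The proof bounds the total effect of one vertex on the capped gains of all the
others, and then exposes the optimal edges from lightest to heaviest. The same
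stability lemma gives the ratio $0.698-O(\delta)$ on non-bipartite graphs whose
edges are realized independently with unknown probabilities at most $\delta$.
We do not increase the constant $0.698$ itself.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} oblivious matching, Ranking, randomized greedy,
concentration, information leakage.

\section{Introduction}

\paragraph{Oblivious bipartite matching.}
An algorithm is given two sets of vertices and a weight $w_{uv}\ge0$ for each
pair across them. A hidden set $E$ of these pairs are edges. The algorithm
probes the pairs in an order of its choice, and it is committed to every edge
that it finds between two free vertices. We write $\ALG$ for the weight it
collects and $\OPT$ for the largest weight of a matching in $E$.

Tang, Wu, and Zhang~\cite{TWZ} achieved $\E[\ALG]\ge(1-1/e)\OPT$, and Huang,
Sun, Wu, and Zhao~\cite{HSWZ} raised the ratio to $0.659$. Peng and
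Tang~\cite{PT26} then introduced the following algorithm.

\begin{center}
\fbox{\begin{minipage}{.92\linewidth}
\textbf{Harmonic Ranking with score function $h$.}
Each vertex $z$ draws an independent uniform rank $x_z\in[0,1)$. The pairs are
probed from the highest to the lowest value of
\[
 \pi_{uv}:=\frac{h(x_u)h(x_v)}{h(x_u)+h(x_v)}\,w_{uv}.
\]
\end{minipage}}
\end{center}

\noindent For an explicit step function $h^\star$, their main theorem states that
\begin{equation}\label{eq:PT}
 \E[\ALG]\ge\Gamma\cdot\OPT,\qquad \Gamma:=0.698015475248.
\end{equation}

Because matches are irrevocable, one cannot repeat the algorithm and keep the
best outcome. What matters is a single run, and~\eqref{eq:PT} says little about
it. For instance, \eqref{eq:PT} is consistent with $\ALG\le0.69\OPT$ in $97\%$
of all runs.

Our main theorem controls the whole lower tail. For an instance with $\OPT>0$,
fix any maximum-weight matching $M^\star$ and put
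\[
 \sigma^2:=\sum_{e\in M^\star}w_e^2,
 \qquad
 N:=\frac{\OPT^2}{\sigma^2}\ \ge\ \frac{\OPT}{\max_{e\in M^\star}w_e}.
\]
With unit weights, $N$ is the size of a maximum matching.

\begin{theorem}\label{thm:main}
On every edge-weighted bipartite instance, $\HR(h^\star)$ satisfies
\begin{equation}\label{eq:mgf}
 \E\bigl[e^{\lambda(\Gamma\cdot\OPT-\ALG)}\bigr]\le e^{52\lambda^2\sigma^2}
 \qquad(\lambda\ge0).
\end{equation}
In particular, for every $\varepsilon>0$,
\[
 \Pr\bigl[\ALG\le(\Gamma-\varepsilon)\OPT\bigr]\le e^{-\varepsilon^2N/208}.
\]
\end{theorem}

Letting $\lambda\downarrow0$ in~\eqref{eq:mgf} recovers~\eqref{eq:PT}. Up to the
constant in the exponent, the theorem gives the Hoeffding bound that one would
have if the optimal edges contributed independently. No feature of the graph
outside $M^\star$ appears in it.

\paragraph{Informed adversaries.}
The guarantee~\eqref{eq:PT} assumes that $E$ is chosen with no knowledge of the
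ranks $\bx$. This fails if part of the probing order leaks, or if the ranks are
reused after earlier outcomes have been observed. Our second theorem allows any
dependence and charges for it by the mutual information $I(E;\bx)$, measured in
nats. An adversary who sees only a $b$-bit function of the ranks has
$I(E;\bx)\le b\ln2$.

\begin{theorem}\label{thm:informed}
Fix the two vertex sets and the weights, and let the edge set $E$ be arbitrarily
correlated with the ranks. Then $\HR(h^\star)$ satisfies
\[
 \E[\ALG]\ge\Gamma\cdot\E[\OPT]-\sqrt{208\,I(E;\bx)\,\E[\sigma^2]}.
\]
\end{theorem}

On instances with given values of $\OPT$ and $N$, the ratio is therefore at
least $\Gamma-\sqrt{208\,I(E;\bx)/N}$. The next statement shows that no
algorithm has a failure probability $e^{-\omega(N)}$ at any ratio above $1/2$,
and that none beats $1/2$ after leaking $N$ bits.

\begin{proposition}\label{prop:lower}
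For every even $N\ge2$ there is a family of $2^N$ bipartite instances with common
vertices and weights, each having unit-weight edges and $\OPT=N$, such that the
following hold for every randomized algorithm, adaptive or not.
\begin{enumerate}
\item On some instance in the family, $\Pr[\ALG\le\OPT/2]\ge2^{-N}$.
\item An adversary who sees a suitable $N$-bit function of the algorithm's
randomness can always force $\ALG\le\OPT/2$.
\end{enumerate}
\end{proposition}

\paragraph{Online consequence.}
Peng and Tang also give an online implementation of their algorithm, and the
tail bound carries over to it.

\begin{corollary}\label{cor:online}
For vertex-weighted online bipartite matching with random arrivals and a known
number of online vertices, Online Harmonic Ranking collects more than
$(\Gamma-\varepsilon)\OPT$ with probability at least
$1-e^{-\varepsilon^2N/208}$.
\end{corollary}

\paragraph{Beyond bipartite graphs.}
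The algorithm never uses the bipartition, so it is defined on every graph. The
lemma behind Theorem~\ref{thm:main} shows that odd cycles cost little when no
single edge is likely to be in the benchmark.

\begin{theorem}\label{thm:general}
On graphs that need not be bipartite, $\HR(h^\star)$ has the following
guarantees for every $\delta\in(0,1)$.
\begin{enumerate}
\item If $f\in[0,\delta]^E$ and $\sum_{e\ni z}f_e\le1$ for all vertices $z$, then
\[
 \E[\ALG]\ge\frac{\Gamma}{1+300\delta}\sum_{e\in E}w_ef_e.
\]
\item If each pair $e$ is an edge with probability $q_e\le\delta$, independently
of the other pairs and of the ranks, then
\[
 \E[\ALG]\ge\frac{\Gamma}{1+300\delta/(1-\delta)}\,\E[\OPT].
\]
\end{enumerate}
\end{theorem}

All of these results keep the constant $\Gamma$, for which we rely on the
computer-verified inequality of~\cite{PT26} quoted as Theorem~\ref{thm:cert}.
We obtain neither a larger constant nor the ratio $\Gamma$ on worst-case
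non-bipartite graphs.

\subsection{Technical overview}

A direct application of the bounded-differences inequality to $\ALG$ pays for
every vertex, in proportion to the square of the largest change that its rank
can cause. This does not give a bound in terms of $\sigma^2$. A vertex that
$M^\star$ leaves uncovered, or covers by a light edge, may still be incident to
heavy edges, and there may be arbitrarily many such vertices.

\paragraph{Stability of capped gains.}
We work with the dual gains and cap the gain of each vertex at the weight of its
optimal edge. Deleting a vertex changes the matching along one alternating path,
and priorities decrease along that path. The vertices of the path therefore
occupy non-overlapping intervals of the priority axis. If all caps are at most
$W$, one integral over this axis bounds the total change in the capped gains by
$O(W)$, however long or heavy the path may be.

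\paragraph{Exposure in order of weight.}
We reveal the ranks one optimal edge at a time, from lightest to heaviest, and
keep track only of the edges revealed so far. All their caps are at most the
current weight, so stability bounds the current fluctuation by a constant times
that weight. A light edge may strongly affect a heavier one, but we never need
to bound this effect. The two-curve bound of~\cite{PT26} holds for \emph{every}
value of the other ranks, so the heavier edge still contributes a $\Gamma$
fraction of its weight in expectation when its turn comes.

\subsection{Further related work}

\paragraph{Concentration for Ranking.}
The closest earlier work is that of Mihail and Tr\"obst~\cite{MT}, who applied
bounded differences to the \textsc{Ranking} algorithm of Karp, Vazirani, and
Vazirani~\cite{KVV}. We follow them in comparing two ranks of a vertex through
the run in which it is deleted. For unweighted graphs under adversarial
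arrivals, they obtain the ratio $1-1/e-\varepsilon$ with failure probability
$e^{-2\varepsilon^2N}$. For vertex weights they use a variant of the algorithm
that depends on $\varepsilon$, and their bound is
$\exp(-\varepsilon^4\OPT^2/(50\|w\|_2^2))$, where the norm ranges over all
offline vertices. We know of no earlier exponential tail bound at a ratio above
$1-1/e$ for edge-weighted oblivious matching.

\paragraph{Gain sharing and general graphs.}
The randomized primal--dual method is due to Devanur, Jain, and
Kleinberg~\cite{DJK}. For random arrivals, the ratios preceding~\cite{PT26} were
$0.696$ without weights~\cite{MY} and $0.686$ with vertex weights~\cite{PT25}.
For worst-case non-bipartite graphs, Tang, Wu, and Zhang~\cite{TWZ} proved
$0.501$ with edge weights, and Derakhshan and Yu~\cite{DY} proved $0.560$
without them. Alternating paths are a standard tool throughout this literature.

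\paragraph{Information and bias.}
The passage from a moment generating function to a mutual-information bound is
a known device in adaptive data analysis~\cite{RZ,XR}. We use it to derive
Theorem~\ref{thm:informed} from Theorem~\ref{thm:main}.

\subsection{Roadmap}

Section~\ref{sec:model} fixes notation and states the certified inequality.
Section~\ref{sec:structure} proves the stability lemma and the edgewise bound
for capped gains. Section~\ref{sec:tail} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:online}. Section~\ref{sec:informed} treats informed
adversaries and the lower bounds, and Section~\ref{sec:general} treats general
graphs. Section~\ref{sec:discussion} lists what remains open.

\section{Gain Sharing and the Certified Inequality}\label{sec:model}

\subsection{Model and notation}

An instance $G$ consists of a finite vertex set, nonnegative weights on the
potential pairs, and a set $E$ of pairs called edges. We assume that $G$ is
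bipartite only where we say so. We write $s\wedge t:=\min\{s,t\}$.

A \emph{score function} is a nonincreasing, right-continuous map
$h:[0,1)\to\mathbb R_{>0}$. Rescaling $h$ does not change the algorithm, so we
take $h(0)=1$. Except in Remark~\ref{rem:unbounded}, we assume that
$h\ge1/K$ for some finite $K\ge1$. The \emph{price} of a vertex is
$p_z:=1/h(x_z)$, so that
\[
 1\le p_z\le K,\qquad \pi_{uv}=\frac{w_{uv}}{p_u+p_v}.
\]

Ties are broken by a rule that is \emph{admissible} in the sense of~\cite{PT26}.
This means that the probing order is a measurable function of the ranks, and
that increasing the rank of a vertex $z$ has two properties:
\begin{enumerate}
\item[(A1)] the pairs not containing $z$ keep their relative order;
\item[(A2)] if such a pair preceded a pair containing $z$, it still does.
\end{enumerate}
Breaking ties by a fixed order on the pairs is admissible.

\subsection{Gains}

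Let $\Pi_z$ be the priority of the edge that matches $z$, with $\Pi_z=0$ if $z$
stays free. The \emph{gain} of $z$ is $\alpha_z:=p_z\Pi_z$. The two gains on a
selected edge add up to its weight. Since prices are at least one,
\begin{equation}\label{eq:budget}
 \sum_z\Pi_z\le\sum_z\alpha_z=\ALG.
\end{equation}
The run on $G-z$ uses the same order and skips the pairs containing $z$. We
denote its gains by $\alpha^{-z}_y$. By (A1), they do not depend on $x_z$.

\subsection{The two-curve inequality}

For $x,y\in[0,1)$ put $g(x,y):=h(y)/(h(x)+h(y))$ and $g(x,1):=0$. Then
$p_u\pi_{uv}=g(x_u,x_v)w_{uv}$. Given measurable $a,b:[0,1)\to[0,1]$, consider
the subsets
\[
 U=\{(x,y):y>a(x)\},\qquad V=\{(x,y):x>b(y)\}
\]
of the rank square, and let $S$ be the complement of their union. Define
\begin{equation}\label{eq:gamma}
 \gamma(h):=\inf_{a,b}\left\{|S|+\iint_{U\cup V}
 \bigl[g(x,a(x))+g(y,b(y))\bigr]\dd x\dd y\right\},
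\end{equation}
where $|\cdot|$ is Lebesgue measure and the infimum is over the pairs $a,b$ with
$|U\cap V|=0$.

\begin{theorem}[{Peng and Tang~\cite[Proposition 5.2 and Theorem 6.2]{PT26}}]
\label{thm:cert}
Let
\[
 \phi(s):=s^{0.9938}\exp\bigl(0.74112772\,(1-s)-0.58515414\,(1-s^2)\bigr).
\]
For $1\le i\le240$, put $s_i:=1-(i-0.7)/240$ and
$H_i:=\lfloor10^{30}\phi(s_i)/\phi(s_1)\rfloor$. The score function $h^\star$
that equals $H_i/H_1$ on $[(i-1)/240,i/240)$ satisfies
$\gamma(h^\star)\ge\Gamma$.
\end{theorem}

We may take $K=300$ for $h^\star$. Indeed, $\phi(s_1)\le1$. At
$s_{240}=0.7/240$ the argument of the exponential exceeds $0.15$, and hence
$\phi(s_{240})\ge s_{240}\,e^{0.15}>1/296$.

\section{Alternating Paths and Cutoffs}\label{sec:structure}

\subsection{Alternating paths}

The first lemma is standard; see, for example, \cite{TWZ,PT26}.

\begin{lemma}\label{lem:path}
Fix the ranks and a vertex $z$. The matchings found on $G$ and on $G-z$ are
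either equal or differ by a single path $z=z_0,z_1,\ldots,z_k$. The edges
$e_i=z_{i-1}z_i$ are probed in the order $e_1,\ldots,e_k$, and those of odd index
are the ones selected on $G$.
\end{lemma}

\begin{proof}
Let $e$ lie in the symmetric difference and not contain $z$. The run that
rejects $e$ does so because it has selected an earlier edge adjacent to $e$.
That edge also lies in the symmetric difference. Thus the earliest edge of each
component contains $z$. As $z$ has degree at most one in the symmetric
difference, there is at most one component, and it is a path starting at $z$.
Its edges alternate between the two runs, and $e_1$ is selected on $G$.

Each $e_i$ with $i\ge2$ has an earlier neighbor on the path. For $e_k$ this must
be $e_{k-1}$. The earlier neighbor of $e_{k-1}$ is then $e_{k-2}$, and so on.
\end{proof}

Write $\pi_i$ for the priority of $e_i$ and put $\pi_{k+1}:=0$. Then
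$\Pi_z=\pi_1\ge\cdots\ge\pi_{k+1}$, and for $1\le i\le k$,
\begin{equation}\label{eq:path}
 \bigl(\alpha_{z_i},\alpha^{-z}_{z_i}\bigr)=
 \begin{cases}
 (p_{z_i}\pi_i,\ p_{z_i}\pi_{i+1}),& i\text{ odd},\\
 (p_{z_i}\pi_{i+1},\ p_{z_i}\pi_i),& i\text{ even}.
 \end{cases}
\end{equation}
Vertices off the path have the same gain in both runs. In a bipartite graph, a
vertex on the side opposite to $z$ can only have an odd index. Therefore
\begin{equation}\label{eq:insertion}
 \alpha_u\ge\alpha_u^{-v}\qquad\text{if $G$ is bipartite and $uv\in E$.}
\end{equation}

\subsection{Stability}

\begin{lemma}\label{lem:stability}
Fix the ranks and a vertex $z$. Then
\begin{equation}\label{eq:uncapped}
 \sum_{y\ne z}\bigl|\alpha_y-\alpha_y^{-z}\bigr|\le K\,\Pi_z.
\end{equation}
Moreover, for every $W>0$ and all caps $c_y\in[0,W]$,
\begin{equation}\label{eq:capped}
 \sum_{y\ne z}\bigl|(\alpha_y\wedge c_y)-(\alpha_y^{-z}\wedge c_y)\bigr|
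 \le(1+\ln K)\,W.
\end{equation}
\end{lemma}

\begin{proof}
Only $z_1,\ldots,z_k$ contribute. By~\eqref{eq:path}, the vertex $z_i$ adds at
most $K(\pi_i-\pi_{i+1})$ to the first sum, and these terms telescope.

Let $p$ and $c$ be the price and the cap of $z_i$. Its contribution to the
second sum is
\[
 (p\pi_i\wedge c)-(p\pi_{i+1}\wedge c)
 =\int_{\pi_{i+1}}^{\pi_i}p\,\one\{ps<c\}\dd s.
\]
Where the integrand is nonzero, we have $p<W/s$, and also $s<W$ because
$p\ge1$. The integrand is thus at most $\min\{K,W/s\}\one\{s<W\}$, which does not
depend on $i$. The intervals of integration do not overlap, so the sum is at most
\[
 \int_0^W\min\{K,W/s\}\dd s=W+W\ln K.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:range}
Fix caps $c_y\in[0,W]$, and let $F:=\sum_y(\alpha_y\wedge c_y)$. If one rank
varies and the others are fixed, then $F$ stays in an interval of length
$(3+2\ln K)W$.
\end{corollary}

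\begin{proof}
Let $x_z$ vary. The quantity $F^{-z}:=\sum_{y\ne z}(\alpha_y^{-z}\wedge c_y)$
does not depend on $x_z$. The term of $z$ itself lies in $[0,W]$,
so~\eqref{eq:capped} gives
$-(1+\ln K)W\le F-F^{-z}\le(2+\ln K)W$.
\end{proof}

\subsection{An edgewise bound for capped gains}

For an edge $uv$, define
\[
 (\widehat\alpha_u,\widehat\alpha_v):=
 \begin{cases}
 (\alpha_u,\alpha_v),&\text{if $uv$ is selected},\\
 (\alpha_u^{-v},\alpha_v^{-u}),&\text{otherwise}.
 \end{cases}
\]
The next proof is the cutoff argument of~\cite[Sections 3 and 4]{PT26}. We
repeat it to show that it tolerates the caps and that, in terms of
$\widehat\alpha$, it does not need a bipartition.

\begin{lemma}\label{lem:edge}
Let $uv$ be an edge of weight $w$ in any instance, and fix all ranks except
$x=x_u$ and $y=x_v$. Then
\[
 \E_{x,y}\bigl[(\widehat\alpha_u\wedge w)+(\widehat\alpha_v\wedge w)\bigr]
 \ge\gamma(h)\,w.
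\]
If the instance is bipartite, the same holds with $\alpha$ in place of
$\widehat\alpha$.
\end{lemma}

\begin{proof}
Let $U_0$ be the set of $(x,y)$ for which $u$ is matched strictly before $v$,
where a vertex that stays free counts as last. Define $V_0$ symmetrically. At
least one endpoint of $uv$ is matched. Hence $U_0$, $V_0$, and the set $S_0$ on
which $uv$ is selected partition the square.

Let $(x,y)\in U_0$, and let $e$ be the edge that matches $u$. No edge at $v$ is
selected up to and including $e$. Until that point the run agrees with the run on
$G-v$, which therefore selects $e$. Furthermore, every edge $vz$ that precedes
$e$ is itself preceded by the edge that matches $z$ in $G-v$. By (A1) and (A2),
this remains true when $y$ increases. Every edge at $v$ that precedes $e$ is then
still rejected, and $e$ is still selected while $v$ is free.

Thus $\{y:(x,y)\in U_0\}$ is closed upward. Let $a(x)$ be one minus its measure,
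and define $b(y)$ symmetrically. These functions are measurable by Fubini's
theorem, and their sets $U,V,S$ agree with $U_0,V_0,S_0$ up to null sets.

For $y>a(x)$, the edge $e$ precedes $uv$, since otherwise $uv$ would be selected.
Hence $\alpha_u^{-v}\ge p_u\pi_{uv}=g(x,y)w$. The left side does not depend on
$y$. Letting $y\downarrow a(x)$ and using right-continuity gives
\[
 \alpha_u^{-v}\ge g(x,a(x))\,w,
\]
which is trivially true also when $a(x)=1$. In the same way,
$\alpha_v^{-u}\ge g(y,b(y))\,w$. As $g\le1$, both bounds survive capping at $w$.
On $S_0$ the two gains sum to $w$, so the caps have no effect. Integrating and
using~\eqref{eq:gamma} proves the first claim. The second follows
from~\eqref{eq:insertion}.
\end{proof}

\section{The Lower Tail}\label{sec:tail}

We prove the tail bound for a general score function, so that it applies equally
to any score with a better two-curve value.

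\begin{theorem}\label{thm:tail}
Let $h$ be a score function with $1/K\le h\le1$, and put $C:=3+2\ln K$. For every
bipartite instance, every matching $M\subseteq E$, and every $\lambda\ge0$,
\[
 \E\exp\Bigl(\lambda\Bigl(\gamma(h)\sum_{e\in M}w_e-\ALG\Bigr)\Bigr)
 \le\exp\Bigl(\frac{\lambda^2C^2}{4}\sum_{e\in M}w_e^2\Bigr).
\]
\end{theorem}

\begin{proof}
Discard the edges of $M$ of weight zero. List the others as
$u_1v_1,\ldots,u_nv_n$, with weights $w_1\le\cdots\le w_n$. Put
\[
 X_i:=(\alpha_{u_i}\wedge w_i)+(\alpha_{v_i}\wedge w_i),
 \qquad F_k:=X_1+\cdots+X_k.
\]
Let $\cF_k$ be generated by the ranks of $u_1,v_1,\ldots,u_k,v_k$ and of all
vertices not covered by $M$. Define $Y_k:=\E[F_k\mid\cF_k]$. Then $Y_0=0$, and
$Y_n=F_n\le\ALG$ by~\eqref{eq:budget}.

\emph{Drift.}
Neither $x_{u_k}$ nor $x_{v_k}$ is among the ranks generating $\cF_{k-1}$.
Averaging Lemma~\ref{lem:edge} over the other unrevealed ranks gives
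$\E[X_k\mid\cF_{k-1}]\ge\gamma(h)w_k$. Therefore
\begin{equation}\label{eq:drift}
 \E[F_k\mid\cF_{k-1}]\ge Y_{k-1}+\gamma(h)w_k.
\end{equation}

\emph{Fluctuation.}
Let $\cF'$ be generated by $\cF_{k-1}$ and $x_{u_k}$. Write
\[
 Y_k-\E[F_k\mid\cF_{k-1}]
 =\bigl(\E[F_k\mid\cF']-\E[F_k\mid\cF_{k-1}]\bigr)
 +\bigl(\E[F_k\mid\cF_k]-\E[F_k\mid\cF']\bigr).
\]
Each bracket reveals one rank and has conditional mean zero. By the ordering of
the edges, $F_k$ is a sum of gains with caps in $[0,w_k]$, the cap being zero
outside the first $k$ edges. Corollary~\ref{cor:range} and the independence of
the ranks show that each bracket, given the ranks revealed before it, lies in an
interval of length $Cw_k$.

Hoeffding's lemma~\cite{Hoeffding} states that a mean-zero variable $Z$ confined
to an interval of length $r$ satisfies $\E e^{-\lambda Z}\le e^{\lambda^2r^2/8}$.
Applying it to the second bracket and then to the first, and
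using~\eqref{eq:drift}, we get
\[
 \E\bigl[e^{-\lambda Y_k}\mid\cF_{k-1}\bigr]
 \le\exp\Bigl(-\lambda Y_{k-1}-\lambda\gamma(h)w_k
 +\frac{\lambda^2C^2w_k^2}{4}\Bigr).
\]
Iterating from $k=n$ down to $k=1$ and using $Y_n\le\ALG$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h=h^\star$, $K=300$, and $M=M^\star$. Then $C<14.41$ and $C^2<208$, so
Theorems~\ref{thm:cert} and~\ref{thm:tail} give~\eqref{eq:mgf}. For $t>0$,
Markov's inequality with $\lambda=t/(104\sigma^2)$ yields
\[
 \Pr[\ALG\le\Gamma\cdot\OPT-t]\le e^{-\lambda t+52\lambda^2\sigma^2}
 =e^{-t^2/(208\sigma^2)}.
\]
Now set $t=\varepsilon\OPT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:online}]
The online algorithm gives the offline vertices uniform ranks and assigns sorted
uniform timestamps to the arrivals. Peng and Tang~\cite[Section 7]{PT26} prove
two facts about it. The ranks and timestamps of the labeled vertices are
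independent and uniform. For each of their values, the output is the matching of
$\HR(h^\star)$ under an admissible tie-breaking rule, on the instance in which
each edge has the weight of its offline endpoint. Theorem~\ref{thm:main} applies
to that instance.
\end{proof}

\begin{remark}\label{rem:unbounded}
Scores that tend to zero, such as $h(x)=1-x$, can be handled without changing the
algorithm. Fix $\theta\in(0,1)$, and set the cap of a vertex to zero whenever its
own rank exceeds $1-\theta$. This lowers the bound in Lemma~\ref{lem:edge} by at
most $2\theta w$. Every vertex with a positive cap has price at most
$K:=1/h(1-\theta)$, so the proofs of~\eqref{eq:capped} and
Corollary~\ref{cor:range} are unchanged. Theorem~\ref{thm:tail} then holds with
this $K$ and with $\gamma(h)-2\theta$ in place of $\gamma(h)$.
\end{remark}

\section{Informed Adversaries and Lower Bounds}\label{sec:informed}

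\begin{proof}[Proof of Theorem~\ref{thm:informed}]
Let $P$ be the uniform law of the ranks. For an edge set $E$ of positive
probability, let $Q_E$ be the conditional law of the ranks given $E$. The mean
of $\KL(Q_E\|P)$ over $E$ is $I(E;\bx)$. For every bounded measurable $Z$,
Jensen's inequality gives
\[
 \E_{Q_E}[Z]-\KL(Q_E\|P)
 =\E_{Q_E}\Bigl[\ln\frac{e^Z}{\mathrm dQ_E/\mathrm dP}\Bigr]
 \le\ln\E_P[e^Z].
\]
Take $Z=\lambda(\Gamma\cdot\OPT-\ALG)$ on the instance with edge set $E$.
By~\eqref{eq:mgf}, the right side is at most $52\lambda^2\sigma^2$; if $\OPT=0$,
both $Z$ and $\sigma$ vanish. Averaging over $E$ and dividing by $\lambda>0$, we
obtain
\[
 \Gamma\cdot\E[\OPT]-\E[\ALG]\le\frac{I(E;\bx)}{\lambda}+52\lambda\,\E[\sigma^2].
\]
The infimum of the right side over $\lambda>0$ is
$\sqrt{208\,I(E;\bx)\,\E[\sigma^2]}$.
\end{proof}

The lower bound uses disjoint copies of the usual three-edge example for greedy
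matching.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $N/2$ blocks, each with two vertices on either side. Pairs inside a block
have weight one. Pairs between blocks have weight zero and are never edges. In
each block, exactly three of the four pairs are edges. This gives $4^{N/2}=2^N$
instances, all with $\OPT=N$.

Fix the algorithm's randomness and simulate it. When it first probes a pair in a
block, declare that the missing pair of the block is the one disjoint from that
probe. The probe succeeds, and the two remaining vertices of the block are not
adjacent. Blocks that are never probed are completed arbitrarily. We obtain a
member of the family on which this run has $\ALG\le N/2$.

The index of this member is an $N$-bit function of the randomness, which proves
the second claim. Some index occurs with probability at least $2^{-N}$, which
proves the first.
\end{proof}

\section{General Graphs}\label{sec:general}

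Without a bipartition, \eqref{eq:insertion} can fail: the presence of $v$ may
lower the gain of its neighbor $u$. For every pair $uv$, whether or not it is an
edge, let
\[
 D_{uv}:=(\alpha_u^{-v}-\alpha_u)^++(\alpha_v^{-u}-\alpha_v)^+.
\]
A single $D_{uv}$ can be large. However, \eqref{eq:uncapped}
and~\eqref{eq:budget} bound the sum over all pairs in every run:
\begin{equation}\label{eq:total}
 \sum_{uv}D_{uv}\le K\sum_z\Pi_z\le K\cdot\ALG.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For a fixed instance and an edge $uv$, Lemma~\ref{lem:edge} and
Theorem~\ref{thm:cert} give
\begin{equation}\label{eq:general-edge}
 \Gamma w_{uv}\le\E\bigl[\alpha_u+\alpha_v
 +\one\{uv\text{ is not selected}\}D_{uv}\bigr].
\end{equation}
Multiply by $f_{uv}$ and sum over the edges. By~\eqref{eq:budget}
and~\eqref{eq:total},
\[
 \Gamma\sum_{e\in E}w_ef_e\le(1+K\delta)\,\E[\ALG].
\]
With $K=300$, this is the first claim.

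For the second claim, write $D_e(E)$ to show the dependence on the edge set. If
$e$ is an edge that is not selected, removing it does not change the run. The
runs with an endpoint of $e$ deleted do not involve $e$ at all. In that case,
therefore, $D_e(E)=D_e(E\setminus\{e\})$. Sum~\eqref{eq:general-edge} over a
maximum-weight matching of $E$ and average over $E$ to get
\[
 \Gamma\cdot\E[\OPT]\le\E[\ALG]
 +\sum_e\E\bigl[\one\{e\in E\}\,D_e(E\setminus\{e\})\bigr].
\]
The variable $D_e(E\setminus\{e\})$ is independent of whether $e\in E$. Hence
\[
 \E\bigl[\one\{e\in E\}\,D_e(E\setminus\{e\})\bigr]
 =\frac{q_e}{1-q_e}\,\E\bigl[\one\{e\notin E\}\,D_e(E)\bigr]
 \le\frac{\delta}{1-\delta}\,\E[D_e(E)].
\]
Summing over $e$ and applying~\eqref{eq:total} proves the claim.
\end{proof}

\section{Discussion}\label{sec:discussion}

For every fixed ratio strictly between $1/2$ and $\Gamma$,
Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} show that the best
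worst-case failure probability is $e^{-\Theta(N)}$. Likewise, the amount of
leakage that an algorithm can tolerate is $\Theta(N)$ bits. We have not
optimized the constant $208$, and the tail bound is informative only when $N$ is
large. Two larger questions remain.

\paragraph{A larger ratio.}
One would most like to determine the optimal competitive ratio, or at least to
move it past $0.70$. We did not succeed in this. Theorem~\ref{thm:tail} upgrades
any better two-curve certificate to a high-probability statement, but that
relaxation cannot certify $0.703$~\cite{PT25}. An analysis that goes further by
averaging over the ranks of other vertices may need a new proof of
concentration, because~\eqref{eq:drift} uses an edgewise bound that is valid for
all their values.

\paragraph{Worst-case general graphs.}
We do not know whether \HR{} is $\Gamma$-competitive on every non-bipartite
graph. The edgewise bound for the actual gains fails there. On a unit-weight
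triangle every run collects at most $1$, whereas the fractional matching with
all entries $1/2$ has value $3/2$, and $2/3<\Gamma$. So the first part of
Theorem~\ref{thm:general} cannot hold without some loss, and a proof of the full
ratio on all graphs would have to use the integrality of the benchmark.

\end{document}
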